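\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}

\title{Short proofs for set-homogeneous hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assari, Hosseinzadeh and Macpherson found four countably infinite uniform hypergraphs which are set-homogeneous but not homogeneous. They showed that exactly one countably infinite set-homogeneous 3-hypergraph, and no such 4-hypergraph, has an automorphism group which fails to be 2-transitive. We give short elementary proofs of these results. One lemma on binary words replaces the case analyses in the classification, and the examples are handled by recovering a finite tree or tournament from its hypergraph. We also derive the remaining main results of their paper, with a necessary correction to one hypothesis.
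\end{abstract}

\section{Introduction}
\subsection{Background}
All structures in this paper are relational and at most countable. A structure is {\em $t$-homogeneous} if every isomorphism between $t$-element substructures extends to an automorphism. It is {\em $t$-set-homogeneous} if any two isomorphic $t$-element substructures lie in one orbit of the automorphism group. We write ${\leq}t$ when the condition holds for all sizes up to $t$, and drop the prefix when it holds for all finite sizes.

For finite graphs the two notions agree, by work of Ronse \cite{ronse} and Enomoto \cite{enomoto}; see \cite{lyz} for a recent refinement. They differ for infinite graphs \cite{dgms} and for digraphs \cite{gmpr}. The case of $k$-uniform hypergraphs, or {\em $k$-hypergraphs}, with $k\geq 3$ was taken up by Assari, Hosseinzadeh and Macpherson \cite{ahm}. Their examples come from the treelike structures and local orders studied in \cite{an,cam2,cam4,camtree}. We know of no other proof of their theorems. References to \cite{ahm} are to its 2022 arXiv version.

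\subsection{The main results}
A permutation group is {\em $t$-primitive} if it is $t$-transitive and the stabiliser of $t-1$ points is primitive on the remaining points. We prove the following theorems of \cite{ahm}.

\begin{thrm}\label{A}
\begin{enumerate}
\item[(i)] Up to isomorphism, exactly one infinite ${\leq}4$-set-homogeneous 3-hypergraph $M_3$ has an automorphism group which is not 2-transitive. It is set-homogeneous and not homogeneous.
\item[(ii)] Some infinite 3-hypergraph $N_3$ is set-homogeneous and 2-homogeneous without being 3-homogeneous.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{B}
Let $N$ be an infinite ${\leq}5$-set-homogeneous 4-hypergraph.
\begin{enumerate}
\item[(i)] $\Aut(N)$ is 2-transitive.
\item[(ii)] For one such hypergraph $M_4$, which is set-homogeneous and not homogeneous, the group is not 2-primitive.
\item[(iii)] If $\Aut(N)$ is not 2-primitive and preserves no linear betweenness relation, then $N$ or its complement is isomorphic to $M_4$.
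\end{enumerate}
\end{thrm}

\begin{thrm}\label{C}
\begin{enumerate}
\item[(i)] Some infinite 6-hypergraph $M_6$ is set-homogeneous, is not homogeneous, and has a 3-transitive group which is not 3-primitive.
\item[(ii)] Let $N$ be an infinite ${\leq}6$-set-homogeneous 6-hypergraph. If $\Aut(N)$ is not 3-primitive and preserves no separation relation, then $N$ or its complement is isomorphic to $M_6$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{D}
\begin{enumerate}
\item[(i)] If $N$ is a finite set-homogeneous $k$-hypergraph and $k\geq 3$, then $\Aut(N)$ is 2-transitive.
\item[(ii)] Some 3-hypergraph with 7 vertices is set-homogeneous and not homogeneous.
\end{enumerate}
\end{thrm}

In \cite{ahm}, Theorem~\ref{C}(ii) is announced with ${\leq}5$ in place of ${\leq}6$, and proved under full set-homogeneity. The version with ${\leq}5$ is false (Remark~\ref{five}).

The examples are those of \cite{ahm}, and so is the outline. Each infinite example is defined in a homogeneous structure, and one shows that finite subsets with isomorphic hypergraphs are isomorphic in that structure. For the classification one finds an invariant order, counts edges on $(k+1)$-sets, and amalgamates over $(k-1)$-sets. The simplifications are as follows.
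\begin{itemize}
\item The invariant order is obtained with a five-vertex configuration in place of one on seven vertices, and without citing McDermott's theorem or a characterisation of the dense local order.
\item Lemma~\ref{words} replaces the two tables of \cite{ahm}. In particular the twenty-four subcases in the proof of Theorem~\ref{B}(i) become one application of the pigeonhole principle.
\item We identify $M_3$ by its extension property, so the axioms for strongly dense ordered $C$-sets and their uniqueness theorem are not needed.
\item For $N_3$ we look at the link of one vertex. This avoids proving homogeneity of an auxiliary ternary structure.
\item One exchange lemma treats both $M_4$ and $M_6$. It replaces the analysis of largest null and complete subhypergraphs, and also the appeal to the classification of reducts in \cite{bjp}.
\end{itemize}
Apart from two clauses, we use only Fra\"iss\'e's theorem, the back-and-forth method, and the existence of four standard homogeneous structures. The exceptions are Theorems~\ref{B}(iii) and \ref{C}(ii). These are deduced from theorems of Cameron just as in \cite{ahm}, and we claim no simplification of that deduction.

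Section 2 collects preliminaries. Theorem~\ref{A} is proved in Section 3, Theorems~\ref{B} and \ref{C} in Section 4, and Theorem~\ref{D} in Section 5.

\subsection{Notation}
Substructures are induced, and $xyz$ abbreviates $\{x,y,z\}$. For subsets of a linear order, $P<Q$ means that every point of $P$ precedes every point of $Q$. In a tournament, $x$ {\em dominates} $y$ if $x\to y$, and each triple is either {\em cyclic} or {\em transitive}. We write $\Delta(x,y)$ for the set of $u$ such that $xyu$ is cyclic. An {\em anti-automorphism} is a permutation reversing all arcs.

\section{Preliminaries}
\subsection{Four homogeneous structures}
Trees are finite and binary, and we regard them as structures on their leaves. In a {\em rooted tree} each internal node has two children, and the {\em branches} at that node are the leaf sets of the two subtrees above it. A {\em cluster} is a branch or the whole leaf set. In an {\em unrooted tree} each internal node has degree three, and the {\em branches} at it are the leaf sets of the three components left by deleting it. In both cases each branch carries a rooted tree.

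A rooted tree is determined by the relation $C(x;y,z)$ on distinct leaves which says that some branch contains $y,z$ and not $x$. An unrooted tree is determined by the relation $D(x,y;z,w)$ on distinct leaves which says that some branch contains $z,w$ and neither $x$ nor $y$. A set of leaves inherits a tree, whose branches come from intersecting it with the original ones.

A {\em plane tree} is a rooted tree with a linear order on its leaves in which all clusters are intervals. If $x<y<z$, then exactly one of $C(x;y,z)$ and $C(z;x,y)$ holds. Call $xyz$ an {\em edge} in the first case. The order and the edges determine $C$, so we treat plane trees as ordered 3-hypergraphs.

A {\em diamond} is a four-vertex tournament consisting of a cyclic triple and a vertex which dominates all three of its points or is dominated by all three. It has exactly one cyclic triple. A {\em local order} is a tournament containing no diamond.

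Plane trees, rooted trees, unrooted trees and finite local orders form amalgamation classes; see \cite{camtree,bjp,lachlan}. For trees one can amalgamate without identifying new points: a leaf is inserted by subdividing an edge of the tree or adding a new root, and two insertions can be made in succession. By Fra\"iss\'e's theorem \cite[Section 7.1]{hodges}, each class consists of the finite substructures of a unique countable homogeneous structure. We call these structures $T_3$, $T_4$, $T_6$ and $Z$, respectively. A countable structure is isomorphic to one of them exactly when its finite substructures lie in the class and it realises every one-point extension, within the class, of each finite substructure.

\subsection{Local orders}
A {\em signed order} is a linear order with a sign $+$ or $-$ on each point. It defines a tournament: for $x<y$, put $x\to y$ if the signs agree and $y\to x$ if they differ. This tournament is unchanged if a final segment is moved to the front and its signs are changed. The following description of local orders is standard; compare \cite{cam2,lns}.

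\begin{lemma}\label{signed}
Let $T$ be a local order and $a\in T$. Then $T$ is defined by a signed order with least point $a$, whose positive points are $a$ and the vertices it dominates.
\end{lemma}
\begin{proof}
Assign these signs, reverse the arcs between points of opposite sign, and call the resulting tournament $<$. Then $a<x$ for all $x\neq a$. Suppose $x<y<z<x$. If the three signs agree, then $\{a,x,y,z\}$ is a diamond. Otherwise we may assume that $z$ has the sign opposite to that of $x$ and $y$, so $x\to y$, $x\to z$ and $z\to y$. If $z$ is negative, the cyclic triple $axz$ dominates $y$. If $z$ is positive, $x$ dominates the cyclic triple $azy$. So $<$ is a linear order.
\end{proof}

\begin{lemma}\label{anti}
Let $T$ be a local order with at least two vertices. Suppose that, for all distinct $x,y$, each of the four ways of joining a third vertex to $x$ and $y$ occurs. Then $T$ has an anti-automorphism.
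\end{lemma}
\begin{proof}
Take the signed order of Lemma~\ref{signed}, and let $x<y$. A point before $x$ is joined to $x,y$ in the same way as a point of the opposite sign after $y$. So the points outside $[x,y]$ supply at most two of the four ways, and both signs must occur between $x$ and $y$. There is no greatest point $y$, since all other points would lie between $a$ and $y$ and supply only two ways for that pair.

Thus $T\setminus\{a\}$ is a dense order without endpoints in which both signs are dense. By back-and-forth it has a permutation which reverses the order and changes every sign. Extended to fix $a$, this permutation reverses every arc.
\end{proof}

\begin{lemma}\label{delta}
Suppose that no cyclic triple of a tournament dominates a vertex. If $x\to y\to z$ and $x\to z$, then $\Delta(x,y)\subseteq\Delta(x,z)$.
\end{lemma}
\begin{proof}
Let $y\to u\to x$. The cyclic triple $xyu$ does not dominate $z$, so $z\to u$.
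\end{proof}

\subsection{Permutation groups}
Let $N$ be a ${\leq}t$-set-homogeneous $k$-hypergraph and $G=\Aut(N)$. We use three immediate facts, each for sets of size at most $t$. The group $G$ is transitive on sets of any given size less than $k$. Its orbits on $k$-sets are the set of edges and the set of non-edges, when these are non-empty. Finally, two $(k+1)$-sets with equally many edges lie in one orbit, because a bijection matching up the vertices whose deletion leaves an edge is an isomorphism.

The next theorem is needed only for Theorems~\ref{B}(iii) and \ref{C}(ii). We quote it in the form recorded in \cite[Section 2.2]{ahm}, specialised to countable sets. A linear order gives rise to a {\em linear betweenness relation}, and to a {\em circular order} when its ends are joined. Either of these determines a {\em separation relation}, which records the pairs $\{x,y\}$ and $\{z,w\}$ that alternate round the circle.

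\begin{theorem}[Cameron]\label{cameron}
Let $G$ be a permutation group on a countably infinite set.
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 3.3]{cam4}} If $G$ is transitive on 3-sets and 2-transitive, but not 2-primitive, it preserves a linear betweenness relation or a structure isomorphic to $T_4$.
\item[(ii)] {\rm\cite[Theorem 5.1]{cam1}} If $G$ is transitive on 4-sets but not 3-transitive, it preserves a circular order or a linear betweenness relation.
\item[(iii)] {\rm\cite[p.~245]{cam4}, \cite[Proposition 1.3]{mac}} If $G$ is transitive on 5-sets and 3-transitive, but not 3-primitive, it preserves a separation relation or a structure isomorphic to $T_6$.
\end{enumerate}
\end{theorem}

\section{Infinite set-homogeneous 3-hypergraphs}
We treat existence in Theorem~\ref{A}(i) in Section 3.1, uniqueness in Section 3.2, and Theorem~\ref{A}(ii) in Section 3.3.

\subsection{The hypergraph $M_3$}
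Let $M_3$ be the hypergraph obtained from $T_3$ by forgetting the order. If $P<Q$ are the root branches of a plane tree, then
\begin{equation}\label{split}
\text{a triple meeting $P$ and $Q$ is an edge iff it has two points in $Q$.}
\end{equation}
The {\em word} of a set $x_1<\dots<x_{k+1}$ in an ordered $k$-hypergraph is $w_1\ldots w_{k+1}$, where $w_i=1$ if deleting $x_i$ leaves an edge, and $w_i=0$ otherwise. Its {\em weight} is the number of ones. The five plane trees on $1<2<3<4$ have the following words.
\begin{equation}\label{fivewords}
\begin{array}{ccccc}
((12)3)4&(1(23))4&(12)(34)&1((23)4)&1(2(34))\\
0000&0001&1100&0111&1111
\end{array}
\end{equation}

\begin{proposition}\label{M3}
$M_3$ is set-homogeneous. Its automorphism group is not 2-transitive, so it is not homogeneous.
\end{proposition}
\begin{proof}
Since $T_3$ is homogeneous, the first assertion follows if two plane trees on the same set $U$ with the same edges are always isomorphic. We prove this by induction on $|U|$. For $|U|\geq2$, let $(P,Q)$ and $(P',Q')$ be their root branches, the earlier branch first.

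Suppose there are $p\in P\cap P'$ and $q\in Q\cap Q'$. By \eqref{split}, both $Q$ and $Q'$ consist of $q$ and the points $x$ for which $pqx$ is an edge. So $(P,Q)=(P',Q')$.

Suppose next that $P\cap P'=\emptyset$, and take $a\in P$ and $b\in P'$. For $x\neq a,b$, each of $x\in P$ and $x\in P'$ is equivalent to $abx$ being a non-edge. Hence $P=\{a\}$ and $P'=\{b\}$. All triples containing $a$ or $b$ are then edges, so the transposition $(a\ b)$ preserves the hypergraph. Applying it to the second tree gives $(P,Q)=(P',Q')$. The case $Q\cap Q'=\emptyset$ is the same, with edges and non-edges interchanged. Induction applied to $P$ and $Q$ now gives the isomorphism.

By \eqref{fivewords}, in a 4-set with exactly two edges the points common to both edges are the last two. So no automorphism of $M_3$ interchanges the first and last points of such a set.
\end{proof}

\subsection{Uniqueness when the group is not 2-transitive}
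The first two lemmas are stated for all $k\geq3$, for use in later sections.

\begin{lemma}\label{order}
Let $k\geq3$, and let $N$ be a ${\leq}4$-set-homogeneous $k$-hypergraph with at least four vertices. If $G=\Aut(N)$ is not 2-transitive, then it preserves a linear order.
\end{lemma}
\begin{proof}
As $G$ is transitive on 2-sets, an orbit on ordered pairs of distinct points is a tournament, and $G$ is transitive on its arcs. Any four vertices contain a transitive triple. Suppose there is also a cyclic triple. Then $G$ is not transitive on 3-sets, so $k=3$, and after complementing we may take the edges to be the cyclic triples.

Both kinds of diamond have exactly one edge, and they cannot lie in one orbit. So, reversing the arcs if necessary, no cyclic triple dominates a vertex. Suppose that a vertex $a$ dominates a cycle $b\to c\to d\to b$. Arc-transitivity gives $\Delta(a,b)\neq\emptyset$, and Lemma~\ref{delta} gives
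\[\Delta(a,b)\subseteq\Delta(a,c)\subseteq\Delta(a,d).\]
Any point of $\Delta(a,b)$ is therefore dominated by $bcd$, a contradiction.

Thus the tournament is a local order. Every arc lies in a cyclic triple, and occurs in each of the three positions in a transitive triple. By Lemma~\ref{anti} there is an anti-automorphism. This preserves cyclic triples, so lies in $G$, although $G$ preserves the arcs. Hence there is no cyclic triple.
\end{proof}

Now let $N$ be an infinite ${\leq}(k+1)$-set-homogeneous $k$-hypergraph, with $k\geq3$, such that $G=\Aut(N)$ is not 2-transitive. Fix an invariant linear order, and let $W$ be the set of words of $(k+1)$-subsets of $N$. By Section 2.3, $W$ has at most one word of each weight.

Choose positions $p,q$ so that the word of weight $1$, if present, has its one at $p$, and the word of weight $k$, if present, has its zero at $q$. Call the other positions {\em ordinary}; there are at least $k-1$ of them. Call the words of $W$ with weights $2,\ldots,k-1$ the {\em middle} words; there are at most $k-2$ of them.

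\begin{lemma}\label{words}
\begin{enumerate}
\item[(i)] If $|i-j|\geq2$, then $(w_i,w_j)$ takes all four values as $w$ runs over $W$.
\item[(ii)] Any two ordinary positions differ in some middle word.
\item[(iii)] Let $i$ be ordinary. If $w_i=0$ for all middle words $w$, then $|i-j|=1$ for all $j\notin\{i,q\}$. If $w_i=1$ for all middle words $w$, then $|i-j|=1$ for all $j\notin\{i,p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $(k-1)$-set $Y$ divides the rest of $N$ into $k$ intervals. Both edges and non-edges exist, since $G$ is not the symmetric group. Deleting the $i$th point of an edge, or of a non-edge, and moving what remains onto $Y$ shows that the $i$th interval contains points of both kinds: some complete $Y$ to an edge, and some to a non-edge.

For $j\geq i+2$, adjoin to $Y$ a point of the $i$th interval and a point of the $(j-1)$th. They occupy positions $i$ and $j$, and their kinds can be chosen independently. This proves (i). Adjoining two points of different kinds from the $i$th interval gives a word with $w_i\neq w_{i+1}$. So any two positions differ in some word.

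In a word which is not a middle word, all ordinary positions hold $0$ if the weight is at most $1$, and all hold $1$ if the weight is at least $k$. This gives (ii). In the first case of (iii), $w_i=1$ forces the weight to be at least $k$, and so forces $w_j=1$ for all $j\neq q$. Now apply (i). The second case is symmetric.
\end{proof}

\begin{lemma}\label{three}
If $k=3$, then, after reversing the order if necessary, $W$ consists of the five words in \eqref{fivewords}.
\end{lemma}
\begin{proof}
By Lemma~\ref{words}(ii) there is one middle word $u$, and there are exactly two ordinary positions $a,b$, with $u_a=1$ and $u_b=0$. In particular $p\neq q$. By (iii), $b$ is adjacent to $a$ and $p$, and $a$ is adjacent to $q$. Up to reversal, therefore, $(q,a,b,p)=(1,2,3,4)$, and $W\subseteq\{0000,0001,u,0111,1111\}$.

Now use (i). The four values of $(w_1,w_4)$ show that $u=1100$ and that $0000$ and $1111$ occur. The requirements $(w_2,w_4)=(0,1)$ and $(w_1,w_3)=(0,1)$ show that $0001$ and $0111$ occur.
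\end{proof}

\begin{lemma}\label{local}
A finite ordered 3-hypergraph $U$ is a plane tree if all its 4-subsets are.
\end{lemma}
\begin{proof}
We use induction on $|U|$, the case $|U|\leq4$ being clear. Let $a,b$ be the first and last points. Let $Q$ consist of $b$ and all $x$ for which $axb$ is an edge, and put $P=U\setminus Q$. Call a triple {\em good} if it meets both $P$ and $Q$ and obeys \eqref{split}. All triples containing $a$ and $b$ are good.

Suppose that a 4-set $X$ has first point $y\in P$ and last point $z\in Q$, and that its two triples containing $y,z$ are good. By \eqref{split} in the plane tree $X$, its root branches are $X\cap P<X\cap Q$. So every triple of $X$ meeting both $P$ and $Q$ is good.

Apply this first to the 4-sets containing $a$ and $b$. It shows that $P<Q$, and that every triple containing $a$ and meeting $Q$ is good. Then apply it to $Y\cup\{a\}$, for any other triple $Y$ meeting both $P$ and $Q$. We conclude that \eqref{split} holds throughout $U$. By induction $P$ and $Q$ are plane trees, and joining them at a new root gives $U$.
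\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Proposition~\ref{M3} gives existence. Let $N$ be as above with $k=3$, ordered as in Lemma~\ref{three}. Every finite subset of $N$ is a plane tree by Lemma~\ref{local}, and every plane tree with at most four leaves embeds in $N$. To prove $N\cong M_3$ it remains to realise each one-point extension $U\cup\{v\}$ of a non-empty finite $U\subset N$.

The extension is specified by the cluster $K$ of $U$ which is the sibling of $v$, and by the side of $K$ on which $v$ lies. Let $y,z$ be the first and last points of $K$, possibly equal, so that $K$ is the smallest cluster of $U$ containing them. Let $A$ consist of $y,z$ and, if $K\neq U$, one point $x$ of the sibling of $K$ in $U$. The plane tree $A\cup\{v\}$ embeds in $N$. As $N$ is ${\leq}3$-set-homogeneous and $G$ preserves the order, the embedding can be taken to fix $A$ pointwise. Let $v'$ be the image of $v$.

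In the plane tree $U\cup\{v'\}$, some cluster contains $y,z$ and not $v'$. Also some cluster $L$ contains $y,z,v'$ and, if $K\neq U$, omits $x$. The first of these contains $K$. The cluster $L\cap U$ of $U$ contains $K$ and no larger cluster of $U$, so equals $K$. Hence $v'\notin U$, and both $K$ and $K\cup\{v'\}$ are clusters. Thus $v'$ is the sibling of $K$, on the same side as $v$.
\end{proof}

\subsection{The hypergraph $N_3$}
Let $N_3$ be the hypergraph of transitive triples of $Z$. Its complement is an infinite form of the circle construction of Frankl and F\"uredi \cite{ff}. Tournaments with the same cyclic triples are studied in general in \cite{bilt}; for local orders there is a direct argument.

\begin{lemma}\label{cyclic}
If two local orders on a finite set $U$ have the same cyclic triples, then the first is isomorphic to the second or to its reverse.
\end{lemma}
\begin{proof}
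Fix $a\in U$, and let $\Gamma$ be the graph joining $x$ to $y$ when $axy$ is cyclic. Represent either tournament as in Lemma~\ref{signed}. Its sequence of signs has the form $+^i\,s\,-^j$, where $s$ is empty or begins with $-$ and ends with $+$. The graph $\Gamma$ joins each negative point to each later positive point, and has no other edges. Its non-isolated vertices are thus the points of $s$, and they form a connected bipartite graph.

So $\Gamma$ determines the signs of these points, up to changing all of them. Reversing a tournament changes the sign of every point other than $a$. We may therefore assume that the two tournaments give these points the same signs. The degree of a positive point of $s$ is the number of negative points before it, so they yield the same sequence $s$. Moving the last $j$ points to the front shows that both are isomorphic to the tournament of $+^{|U|-|s|}\,s$.
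\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
By Lemma~\ref{anti}, $Z$ has an anti-automorphism. Together with $\Aut(Z)$ it generates a 2-transitive subgroup of $\Aut(N_3)$, so $N_3$ is 2-homogeneous. By Lemma~\ref{cyclic} and the homogeneity of $Z$, this subgroup moves any finite subhypergraph onto any isomorphic one.

Consider the tournament with $x\to y\to z\to u$, $x\to z$, $u\to x$ and $u\to y$. It has two cyclic triples, so is not a diamond, and we may take it inside $Z$. Then $\Delta(x,y)\subseteq\Delta(x,z)$ by Lemma~\ref{delta}, and $u$ shows that the inclusion is strict. So no automorphism of $N_3$ fixes $x$ and interchanges $y$ and $z$. Hence $N_3$ is not 3-homogeneous.
\end{proof}

\section{The cases $k=4$ and $k=6$}
\subsection{Proof of Theorem~\ref{B}(i)}
Suppose that $\Aut(N)$ is not 2-transitive, and apply Lemma~\ref{words} with $k=4$. No position is adjacent to three others. So by (iii), each ordinary position takes both values on the middle words. There are at most two middle words, so there are at most two ways to do this. But there are at least three ordinary positions, contradicting (ii). \qed

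\subsection{The hypergraphs $M_4$ and $M_6$}
Here $k=4$ for rooted trees and $k=6$ for unrooted trees. A set of $k$ leaves is {\em balanced at} an internal node $t$ if it has two points in each branch at $t$. There are two trees with $k$ leaves. One is balanced, and the other has a branch of size three. Hence
\begin{equation}\label{bal}
\text{a $k$-set is balanced iff no branch contains exactly three of its points.}
\end{equation}
The edges of $M_4$ are the balanced 4-sets of $T_4$. The edges of $M_6$ are the unbalanced 6-sets of $T_6$.

\begin{lemma}\label{exchange}
Let $S$ be balanced at $t$, let $s\in S$, and let $x$ be a leaf outside $S$. Then $(S\setminus\{s\})\cup\{x\}$ is balanced if and only if $s$ and $x$ lie in the same branch at $t$.
\end{lemma}
\begin{proof}
If they do, the new set is balanced at $t$. If $x$ lies in another branch at $t$, that branch contains exactly three points of the new set. If $x$ lies in no branch at $t$, then the tree is rooted, and the union of the two branches at $t$ is a branch containing exactly three points of the new set. Apply \eqref{bal}.
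\end{proof}

Let $\Gamma_S$ be the graph on the leaves which joins $s\in S$ to $x\notin S$ when this exchange gives a balanced set. It depends only on $S$ and the family of balanced sets. By the lemma, its components with more than one vertex are exactly the branches at $t$ with more than two leaves.

\begin{lemma}\label{trees}
Two rooted trees, or two unrooted trees, with the same leaf set $U$ and the same balanced sets are isomorphic.
\end{lemma}
\begin{proof}
Take rooted trees first, and use induction on $|U|$. The case $|U|\leq4$ is clear. For $|U|\geq5$ it suffices to arrange that the trees have the same root branches.

If both root branches of a tree have at least two leaves, then every leaf is in a balanced set. If one is a singleton, that leaf is in none. So if one tree has a root branch $\{a\}$, the other has a root branch $\{b\}$. Interchanging $a$ and $b$ preserves the balanced sets and makes the root branches agree.

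Otherwise choose $S$ balanced at the root of the first tree. Every leaf outside $S$ has a neighbour in $\Gamma_S$, so $S$ is balanced at the root of the second tree too. Some root branch of the first tree has more than two leaves. It is a component of $\Gamma_S$, and so is a root branch of the second.

Now take unrooted trees. If there is no balanced set, every internal node is adjacent to a leaf. The internal nodes then form a path, and $|U|$ determines the tree up to isomorphism. Otherwise let $S$ be balanced at $t$ in the first tree and at $t'$ in the second. The graph $\Gamma_S$ shows that $t$ and $t'$ have the same branches with more than two leaves. Their other branches have two leaves each.

Let $B$ be one of the larger branches, and fix distinct leaves $a,b\notin B$. In either tree, a 4-set $X\subseteq B$ is balanced in the rooted tree on $B$ exactly when $X\cup\{a,b\}$ is balanced. Indeed, if $X$ is balanced at a node, then $a,b$ lie in the third branch at that node; if $X$ is unbalanced, then a branch contained in $B$ meets it in three points. By the rooted case the two trees on $B$ are isomorphic. Joining the three branches gives the result.
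\end{proof}

\begin{proof}[Proof of Theorems~\ref{B}(ii) and \ref{C}(i)]
By Lemma~\ref{trees} and the homogeneity of $T_k$, the hypergraph $M_k$ is set-homogeneous.

Call a $(k+1)$-set $X$ {\em full} if it has exactly three balanced $k$-subsets, and let $B(X)$ consist of the three points they omit. By Lemma~\ref{exchange}, $X$ is full exactly when its tree has a node with one branch of size three and all other branches of size two. The branch of size three is then $B(X)$. Consequently:
\begin{itemize}
\item $C(x;y,z)$ holds in $T_4$ iff some full $X$ has $y,z\in B(X)$ and $x\in X\setminus B(X)$;
\item $D(x,y;z,w)$ holds in $T_6$ iff some full $X$ has $z,w\in B(X)$ and $x,y\in X\setminus B(X)$.
\end{itemize}
For the forward implications, note that full sets exist and that $\Aut(T_k)$ is transitive on the tuples satisfying the relation. Thus $\Aut(M_k)=\Aut(T_k)$.

By homogeneity this group is 2-transitive for $k=4$ and 3-transitive for $k=6$. Fix one point in the first case and two in the second. Call two other points equivalent if they are equal or lie in a branch avoiding the fixed points. Such branches are nested when they meet, so this is an equivalence relation. It is invariant under the stabiliser, and it holds for some but not all pairs of distinct points. So $\Aut(M_4)$ is not 2-primitive and $\Aut(M_6)$ is not 3-primitive. Neither group is $(k-1)$-transitive, so neither hypergraph is homogeneous.
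\end{proof}

\subsection{Characterising $M_4$ and $M_6$}
\begin{proof}[Proof of Theorems~\ref{B}(iii) and \ref{C}(ii)]
Put $G=\Aut(N)$. For $k=4$, the group is transitive on 3-sets and is 2-transitive by Theorem~\ref{B}(i). So it preserves a copy of $T_4$ by Theorem~\ref{cameron}(i). For $k=6$, it is transitive on 4-sets and on 5-sets. It is 3-transitive by Theorem~\ref{cameron}(ii), and so preserves a copy of $T_6$ by Theorem~\ref{cameron}(iii).

In both cases the balanced and the unbalanced $k$-sets form two non-empty invariant families. As $N$ is $k$-set-homogeneous, one of them is the set of edges.
\end{proof}

\begin{remark}\label{five}
Theorem~\ref{C}(ii) fails for ${\leq}5$-set-homogeneous hypergraphs. Consider unrooted trees in which an arbitrary family $E$ of balanced 6-sets has been chosen as the edges. These form an amalgamation class: amalgamate the trees without identifications and take the union of the families. Let $(N,D,E)$ be the Fra\"iss\'e limit. The definition of $D$ above still works with ``full'' meaning ``having exactly three edges'', so $\Aut(N,E)=\Aut(N,D,E)$.

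There is only one unrooted tree of each size up to five, so $(N,E)$ is ${\leq}5$-set-homogeneous. As before, its group is not 3-primitive. The group induces a transposition on a 5-set. It therefore preserves no separation relation, since on five points such a relation has the dihedral group of order $10$ as its automorphism group. Finally, some 7-set has exactly one edge, whereas in $M_6$ and its complement every 7-set has $0$, $3$, $4$ or $7$ edges.
\end{remark}

\section{Finite set-homogeneous hypergraphs}
\begin{proof}[Proof of Theorem~\ref{D}]
(i) With at most three vertices, $\Aut(N)$ is the symmetric group. With more, it is transitive and so cannot preserve a linear order on the finite set $N$. Apply Lemma~\ref{order}.

(ii) We use the example of \cite{ahm}. The vertex set is $\mathbb F_7$, and the edges are the triples which are not arithmetic progressions. The affine group acts 2-transitively by automorphisms, so it is transitive on sets of each of the sizes $1,2,5,6,7$. The progressions form one orbit. So do the edges, since the edges containing $0,1$ are $013$ and $015$, and $x\mapsto1-x$ interchanges them. Taking complements, there are two orbits on 4-sets, represented by $3456$ and $2456$. These have two edges and one edge respectively, so the hypergraph is set-homogeneous.

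Non-homogeneity can be seen without the classification \cite{lt} used in \cite{ahm}. The pairs $01$, $06$ and $16$ are completed to edges by the points of $\{3,5\}$, $\{2,4\}$ and $\{2,5\}$ respectively. The second set is disjoint from the first and meets the third. So no automorphism fixes $1$ and interchanges $0$ and $6$.
\end{proof}

\end{document}
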